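\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\Dist}{\mathit{Dist}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\AP}{\mathit{AP}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\dia}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}{\par\noindent{\sc Proof. }}{\qed\par\medskip}

\begin{document}
\begin{frontmatter}

\title{A Short Proof that the Three Distribution-based Bisimulation Metrics\\ of Probabilistic Automata Coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, Song and Zhang measured the distance between two distributions over the states of a probabilistic automaton in three ways: by approximate bisimulations, by a real-valued modal logic, and by fixed point iteration. They proved that the three distances coincide, with or without discounting. We give a short and self-contained proof of this theorem, in the form of a cycle of three inequalities. One is a structural induction, one is the evaluation of a single formula, and one is an intersection of nested compact sets. The continuity of formulae and the attainment of the bisimulation distance, which the original proof has to establish first, follow as consequences. We also deduce that finite conjunctions suffice.
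\end{abstract}

\end{frontmatter}

\section{Introduction}

Probabilistic automata go back to Rabin~\cite{Rabin}, who compared them by the probabilities with which they accept words. Segala~\cite{Segala} added nondeterminism and compared states by bisimulation. Doyen, Henzinger and Raskin~\cite{DHR} observed that Rabin's equivalence is a bisimilarity too, provided that one relates distributions instead of states. Feng, Song and Zhang~\cite{FSZ}, extending~\cite{FZ}, carried this idea over to Segala's automata.

Since exact bisimilarity does not survive small changes of the probabilities, they also defined three distances between distributions. The distance $D_b$ comes from approximate bisimulations, $D_l$ from a modal logic, and $D_f$ from iterating a functional $F$. Their central theorem \cite[Theorems 6.3 and 6.4]{FSZ} is that
\[
D_b=D_l=D_f
\]
for every discounting factor $\gamma\in(0,1]$. The difficulty is that a distribution usually has infinitely many successors, so the familiar arguments for finitely branching systems do not apply as they stand. The proof in~\cite{FSZ} deals with this through a series of lemmas on limits of transitions, relations and formulae.

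The contribution of this paper is a simpler proof of the same theorem, with the same definitions and no extra hypothesis. We show
\[
D_f\le D_l\le D_b\le D_f .
\]
The middle inequality is a routine induction. Each of the other two rests on one observation.
\begin{itemize}
\item For every distribution $\omega$, the function $1-D_l(\omega,\cdot)$ is itself a formula, which can be written down in one line. Placing it under a modality gives $F(D_l)\le D_l$, and so $D_f\le D_l$. No topology is involved.
\item The $a$-successors of $\mu$ are the vectors $\mu M$, where $M$ ranges over a compact set of matrices that does not depend on $\mu$. Hence the iterates of $F$ are Lipschitz, and a single compactness argument turns $D_f$ into an approximate bisimulation. This gives $D_b\le D_f$.
\end{itemize}
We use no result of~\cite{FSZ}. From analysis we need only that a continuous function attains its minimum on a nonempty compact set, and that a decreasing sequence of nonempty compact sets has a common point.

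\emph{Organization of the paper.} Section~\ref{sec:rel} reviews earlier work and the origin of the ideas we use. Sections~\ref{sec:pre} and~\ref{sec:pa} fix the notation and the model. Section~\ref{sec:metric} defines the three distances and proves the theorem. Section~\ref{sec:cmp} compares the proof with earlier ones, and Section~\ref{sec:dis} concludes.

\section{Related Works}\label{sec:rel}

Modal characterizations of bisimilarity start with Hennessy and Milner~\cite{HM}. Real-valued versions were given by Desharnais et al.~\cite{DGJP} for labelled Markov processes, and by de Alfaro, Faella and Stoelinga~\cite{AFS} for metric transition systems. Besides~\cite{FSZ,FZ}, distribution-based metrics have been characterized by Deng, Du and Gebler~\cite{DDG} and by Yang, Jansen and Zhang~\cite{YJZ}, each in their own setting. General quantitative Hennessy-Milner theorems have been obtained through coalgebra~\cite{KM,WS,Density} and through Galois connections~\cite{Galois}; see~\cite{Threshold,Hetero} for recent developments.

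The ingredients of our proof have precedents. Showing that logical equivalence is a bisimulation by means of an infinite conjunction is classical~\cite{Milner}, and our formula $\chi_\omega$ is a real-valued form of the conjunction of everything that is true at $\omega$. Its closest relative is the formula in the proof of \cite[Theorem 6.3]{FSZ}, which already shifts its conjuncts so that they agree at one point. Formulae expressing the distance to a point occur in~\cite{AFS}, and a similar normalization of truth values is used in fuzzy modal logic~\cite{Nguyen}.

Representing the choices of a scheduler by stochastic matrices is standard, see for instance~\cite{KVAK,HKK}. So is passing from a distance to its sublevel relations, which is also done in~\cite{FSZ}. Our compactness argument is the image-finiteness argument of~\cite{HM}, with compact sets in place of finite ones. A sequential version of it appears in \cite[Lemma 6.4]{FSZ}.

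\section{Preliminaries}\label{sec:pre}

\paragraph{Distributions.}
We write $\Dist(S)$ for the probability distributions on a finite set $S$, viewed as row vectors. The total variation distance is $\|\mu-\nu\|=\frac12\sum_{s}|\mu(s)-\nu(s)|$. By the triangle inequality, every stochastic matrix $M$ satisfies
\begin{equation}\label{eq:contract}
\|\mu M-\nu M\|\le\|\mu-\nu\| .
\end{equation}

\paragraph{Suprema and infima.}
These are taken in $[0,1]$. If $\varepsilon\ge0$ and $x_i\le y_i+\varepsilon$ for all $i\in I$, then
\begin{equation}\label{eq:supinf}
\sup_i x_i\le\sup_i y_i+\varepsilon\qquad\text{and}\qquad\inf_i x_i\le\inf_i y_i+\varepsilon .
\end{equation}
Call $f:\Dist(S)\to[0,1]$ \emph{nonexpansive} if $|f(\mu)-f(\nu)|\le\|\mu-\nu\|$ for all $\mu,\nu$. By~\eqref{eq:supinf}, arbitrary suprema and infima of nonexpansive functions are nonexpansive.

\paragraph{Pseudo-metrics.}
A pseudo-metric is a symmetric function $d:\Dist(S)^2\to[0,1]$ that vanishes on the diagonal and satisfies the triangle inequality. Functions are ordered pointwise.

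\section{Probabilistic Automata}\label{sec:pa}

Fix a finite set $\AP$ of atomic propositions.

\begin{definition}[\cite{Segala}]
A \emph{probabilistic automaton} consists of finite nonempty sets $S$ of states and $\Act$ of actions, a finite set of transitions $s\tr{a}\mu$ with $s\in S$, $a\in\Act$ and $\mu\in\Dist(S)$, a labelling $L:S\to2^{\AP}$, and an initial distribution. It is \emph{input-enabled} if every state has a transition for every action.
\end{definition}

Any automaton can be made input-enabled by adding a dead state with a fresh label and sending all missing transitions to it. In~\cite{FSZ}, the three distances of a general automaton are \emph{defined} to be those of this extension. We may therefore assume from now on that the automaton is input-enabled.

\begin{definition}[\cite{FSZ}]
A transition $\mu\tr{a}\mu'$ between distributions means that $\mu'=\sum_{s:\,\mu(s)>0}\mu(s)\,\mu_s$, where each $\mu_s$ lies in the convex hull $P_{s,a}$ of $\{\rho\mid s\tr{a}\rho\}$.
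\end{definition}

Let $K_a$ be the set of $S\times S$ matrices whose row $s$ lies in $P_{s,a}$ for every $s$. These matrices are stochastic. Being a product of nonempty polytopes, $K_a$ is nonempty and compact. Rows outside the support of $\mu$ do not affect $\mu M$, so
\begin{equation}\label{eq:matrix}
\mu\tr{a}\mu'\quad\Longleftrightarrow\quad\mu'=\mu M\ \text{ for some }M\in K_a .
\end{equation}

For $A\subseteq\AP$ let $\mu(A)=\sum_{s:\,L(s)=A}\mu(s)$, and for $\B\subseteq2^{\AP}$ let $\B(\mu)=\sum_{A\in\B}\mu(A)$. The distance between the labels of $\mu$ and $\nu$ is
\begin{equation}\label{eq:dap}
d_{\AP}(\mu,\nu):=\frac12\sum_{A\subseteq\AP}|\mu(A)-\nu(A)|=\max_{\B\subseteq2^{\AP}}|\B(\mu)-\B(\nu)| .
\end{equation}
The second equality holds because the numbers $\mu(A)-\nu(A)$ sum to zero. As $d_{\AP}$ is a pseudo-metric with $d_{\AP}(\mu,\nu)\le\|\mu-\nu\|$, each function $d_{\AP}(\mu,\cdot)$ is nonexpansive.

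\section{Bisimulation Metrics}\label{sec:metric}

Let $\gamma\in(0,1]$ be the discounting factor. The three definitions in this section are those of \cite[Section 6]{FSZ}.

\subsection{The Direct Approach}

\begin{definition}\label{def:db}
An \emph{approximate bisimulation} is a family $(R_\varepsilon)_{\varepsilon\ge0}$ of symmetric relations on $\Dist(S)$ such that, whenever $\mu\,R_\varepsilon\,\nu$,
\begin{enumerate}
\item $d_{\AP}(\mu,\nu)\le\varepsilon$, and
\item every transition $\mu\tr{a}\mu'$ is matched by some $\nu\tr{a}\nu'$ with $\mu'\,R_{\varepsilon/\gamma}\,\nu'$.
\end{enumerate}
Write $\mu\sim_\varepsilon\nu$ if $\mu\,R_\varepsilon\,\nu$ in some such family, and put $D_b(\mu,\nu)=\inf\{\varepsilon\ge0\mid\mu\sim_\varepsilon\nu\}$.
\end{definition}

For $\varepsilon=0$ the two clauses define the exact bisimulations of~\cite{FSZ}, so $\sim_0$ is distribution-based bisimilarity.

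\subsection{The Modal Approach}

\begin{definition}\label{def:dl}
Formulae are generated by
\[
\varphi::=\B\ \mid\ \varphi\oplus p\ \mid\ \neg\varphi\ \mid\ \textstyle\bigwedge_{i\in I}\varphi_i\ \mid\ \dia{a}\varphi ,
\]
with $\B\subseteq2^{\AP}$, $p\in[0,1]$, $a\in\Act$, and $I$ an arbitrary set. A formula denotes a function $\Dist(S)\to[0,1]$. The value $\B(\mu)$ was defined above, and
\begin{align*}
(\varphi\oplus p)(\mu)&=\min\{\varphi(\mu)+p,\,1\}, & (\neg\varphi)(\mu)&=1-\varphi(\mu),\\
\Big(\bigwedge_{i\in I}\varphi_i\Big)(\mu)&=\inf_{i\in I}\varphi_i(\mu), & (\dia{a}\varphi)(\mu)&=\gamma\sup_{\mu\tr{a}\mu'}\varphi(\mu').
\end{align*}
The \emph{logical distance} is $D_l(\mu,\nu)=\sup_\varphi|\varphi(\mu)-\varphi(\nu)|$.
\end{definition}

Clearly $D_l$ is a pseudo-metric. Because of negation, the absolute value in its definition may be dropped.

\begin{lemma}\label{lem:sound}
$D_l\le D_b$.
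\end{lemma}
\begin{proof}
Let $(R_\varepsilon)$ be an approximate bisimulation. It suffices to show that $\mu\,R_\varepsilon\,\nu$ implies $\varphi(\mu)\le\varphi(\nu)+\varepsilon$. We use induction on $\varphi$, for all $\varepsilon,\mu,\nu$ at once. For $\B$ this is clause~1 together with~\eqref{eq:dap}. For $\varphi\oplus p$ and for conjunctions it follows from~\eqref{eq:supinf}. For $\neg\varphi$, apply the hypothesis to $\nu\,R_\varepsilon\,\mu$. For $\dia{a}\varphi$, take any $\mu\tr{a}\mu'$ and let $\nu'$ be given by clause~2. Then
\[
\gamma\,\varphi(\mu')\le\gamma\,\big(\varphi(\nu')+\varepsilon/\gamma\big)\le(\dia{a}\varphi)(\nu)+\varepsilon ,
\]
and we take the supremum over $\mu'$.
\end{proof}

The functions denoted by formulae form a subset of $[0,1]^{\Dist(S)}$. Choose one formula for each of them, and let $\Phi$ be the set of chosen formulae. For $\omega\in\Dist(S)$, define the formula
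\[
\chi_\omega:=\bigwedge_{\varphi\in\Phi}\big(\varphi\oplus(1-\varphi(\omega))\big),
\]
in which each $1-\varphi(\omega)$ is a constant in $[0,1]$. Its value at any $\rho\in\Dist(S)$ is
\begin{equation}\label{eq:chi}
\chi_\omega(\rho)=\min\Big\{1-\sup_{\varphi\in\Phi}\big(\varphi(\omega)-\varphi(\rho)\big),\ 1\Big\}=1-D_l(\omega,\rho).
\end{equation}

\subsection{The Fixed Point Approach}

\begin{definition}\label{def:df}
For any function $d:\Dist(S)^2\to[0,1]$, let
\[
F(d)(\mu,\nu)=\max_{a\in\Act}\,\max\Big\{d_{\AP}(\mu,\nu),\ \ \gamma\sup_{\mu\tr{a}\mu'}\,\inf_{\nu\tr{a}\nu'}d(\mu',\nu'),\ \ \gamma\sup_{\nu\tr{a}\nu'}\,\inf_{\mu\tr{a}\mu'}d(\mu',\nu')\Big\}.
\]
Put $d_0=0$, $d_{n+1}=F(d_n)$, and $D_f=\sup_n d_n$.
\end{definition}

The map $F$ is monotone and preserves symmetry. Hence the $d_n$ are symmetric and increase with $n$. By induction on $n$, we also have
\begin{equation}\label{eq:park}
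F(d)\le d\quad\Longrightarrow\quad D_f\le d .
\end{equation}

\begin{theorem}[Feng, Song and Zhang]\label{thm:main}
For every probabilistic automaton and every $\gamma\in(0,1]$,
\[
D_b=D_l=D_f .
\]
This function is a continuous pseudo-metric and is the least fixed point of $F$.
\end{theorem}

Two inequalities remain to be shown, and each takes one lemma.

\begin{lemma}\label{lem:complete}
$F(D_l)\le D_l$, and hence $D_f\le D_l$.
\end{lemma}
\begin{proof}
By~\eqref{eq:dap} we have $d_{\AP}\le D_l$. Let $\mu\tr{a}\mu'$ and put $\psi=\dia{a}\chi_{\mu'}$. By~\eqref{eq:chi},
\[
\psi(\mu)=\gamma\qquad\text{and}\qquad\psi(\nu)=\gamma-\gamma\inf_{\nu\tr{a}\nu'}D_l(\mu',\nu').
\]
Subtracting gives
\[
\gamma\inf_{\nu\tr{a}\nu'}D_l(\mu',\nu')=\psi(\mu)-\psi(\nu)\le D_l(\mu,\nu).
\]
This bounds the second term of $F(D_l)(\mu,\nu)$, and the third is symmetric. Now apply~\eqref{eq:park}.
\end{proof}

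\begin{lemma}\label{lem:compact}
The relations $R_\varepsilon=\{(\mu,\nu)\mid D_f(\mu,\nu)\le\varepsilon\}$ form an approximate bisimulation, and hence $D_b\le D_f$.
\end{lemma}
\begin{proof}
We first check by induction on $n$ that $d_n(\mu,\cdot)$ is nonexpansive for every $\mu$. This is clear for $n=0$. By~\eqref{eq:matrix}, the function $d_{n+1}(\mu,\cdot)$ is obtained from $d_{\AP}(\mu,\cdot)$ and the functions
\[
\nu\mapsto\gamma\,d_n(\mu M,\nu N)\qquad(a\in\Act,\ M,N\in K_a)
\]
by suprema and infima over index sets that do not depend on $\nu$. These functions are nonexpansive by the hypothesis and~\eqref{eq:contract}. So is $d_{n+1}(\mu,\cdot)$, by~\eqref{eq:supinf}.

Each $R_\varepsilon$ is symmetric, and clause~1 holds because $d_{\AP}\le d_1\le D_f$. For clause~2, let $D_f(\mu,\nu)\le\varepsilon$ and $\mu\tr{a}\mu'$, and put
\[
C_n=\{N\in K_a\mid d_n(\mu',\nu N)\le\varepsilon/\gamma\}.
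\]
The function $N\mapsto d_n(\mu',\nu N)$ is continuous on the compact set $K_a$. Thus $C_n$ is compact, and it is nonempty because
\[
\gamma\min_{N\in K_a}d_n(\mu',\nu N)\le d_{n+1}(\mu,\nu)\le\varepsilon .
\]
Since the $d_n$ increase, the $C_n$ decrease, so they have a common element $N$. Then $\nu\tr{a}\nu N$ and $D_f(\mu',\nu N)\le\varepsilon/\gamma$.
\end{proof}

\noindent{\sc Proof of Theorem~\ref{thm:main}.}
Lemmas~\ref{lem:complete}, \ref{lem:sound} and~\ref{lem:compact} give $D_f\le D_l\le D_b\le D_f$. Call the common function $D$. It is a pseudo-metric because $D_l$ is. Each $D(\mu,\cdot)=\sup_n d_n(\mu,\cdot)$ is nonexpansive, so $D(\mu,\nu)\le\|\mu-\nu\|$, and $D$ is continuous by the triangle inequality. Lemma~\ref{lem:complete} gives $F(D)\le D$, and monotonicity gives $D=\sup_nF(d_n)\le F(D)$. So $D$ is a fixed point, and it is the least one by~\eqref{eq:park}.\qed

\medskip
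In~\cite{FSZ}, the supremum and the least fixed point are taken among continuous pseudo-metrics. As $D$ is one of these, the result is the same.

\subsection{Consequences}

The proof of the theorem is complete. The next corollary recovers the main facts that~\cite{FSZ} proves on the way to it.

\begin{corollary}\label{cor:props}
\begin{enumerate}
\item $\mu\sim_\varepsilon\nu$ if and only if $D(\mu,\nu)\le\varepsilon$. In particular, the infimum defining $D_b$ is attained, each $\sim_\varepsilon$ is closed, and bisimilarity is the same as distance zero.
\item Every formula is nonexpansive, and hence continuous.
\end{enumerate}
\end{corollary}
\begin{proof}
In item~1, one direction is the definition of $D_b$ and the other is Lemma~\ref{lem:compact}. Item~2 holds because $|\varphi(\mu)-\varphi(\nu)|\le D(\mu,\nu)\le\|\mu-\nu\|$.
\end{proof}

Infinite conjunctions belong to the logic of~\cite{FSZ}, and we have used them freely. They do not affect the distance. Let $D_{\mathrm{fin}}$ be defined like $D_l$, but using only \emph{finitary} formulae, in which all conjunctions are finite.

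\begin{proposition}\label{prop:fin}
$D_{\mathrm{fin}}=D$.
\end{proposition}
\begin{proof}
Since $D_{\mathrm{fin}}\le D_l$, by~\eqref{eq:park} it suffices to show $F(D_{\mathrm{fin}})\le D_{\mathrm{fin}}$. Again $d_{\AP}\le D_{\mathrm{fin}}$. Let $\mu\tr{a}\mu'$, and take any real $c<\inf_{N\in K_a}D_{\mathrm{fin}}(\mu',\nu N)$. As $\varphi$ ranges over finitary formulae, the sets $\{N\in K_a\mid\varphi(\mu')-\varphi(\nu N)>c\}$ cover $K_a$, and they are open by Corollary~\ref{cor:props}. Let $\varphi_1,\dots,\varphi_k$ give a finite subcover, and put
\[
\psi=\dia{a}\bigwedge_{i=1}^k\big(\varphi_i\oplus(1-\varphi_i(\mu'))\big).
\]
Then $\psi(\mu)=\gamma$ and $\psi(\nu)\le\gamma(1-c)$, so $\gamma c\le D_{\mathrm{fin}}(\mu,\nu)$. Letting $c$ increase to the infimum bounds the second term of $F(D_{\mathrm{fin}})(\mu,\nu)$, and the third is symmetric.
\end{proof}

\section{Comparison with Proofs in the Literature}\label{sec:cmp}

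The proof in~\cite{FSZ} establishes four inequalities. It relies on seven lemmas (5.3 and 6.1--6.6) and on the attainment of $D_b$ (Theorem 6.1). It introduces an auxiliary hierarchy of bounded approximate bisimulations, and it extracts convergent subsequences in five separate arguments. Here there are three inequalities, no auxiliary hierarchy, and one compactness argument. The savings come from three places.
\begin{itemize}
\item Lemma~\ref{lem:sound} works with an arbitrary approximate bisimulation, so $D_b$ need not be attained.
\item Lemma~\ref{lem:complete} bounds an infimum over the successors of $\nu$ and never has to select one. So formulae need not be continuous, and suprema need not be maxima.
\item Lemma~\ref{lem:compact} quantifies over the fixed set $K_a$, which replaces the limit properties of transitions and relations.
\end{itemize}

This order of argument also avoids two delicate steps of~\cite{FSZ}. First, the conjunction case of its Lemma 6.2 needs more than the stated induction hypothesis, since an infimum of continuous functions may be discontinuous. Corollary~\ref{cor:props} shows that the lemma is nevertheless true. Second, the continuous pseudo-metrics do not form a complete lattice when $|S|\ge2$, as the pseudo-metrics $\min\{1,n\|\mu-\nu\|\}$ have no upper bound among them. We make no use of the Knaster-Tarski theorem.

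The more general theorems cited in Section~\ref{sec:rel} have a wider scope, but they do not shorten the argument for the present one. The method of~\cite{AFS} builds formulae for the iterates $d_n$ by recursion on depth, under a finite branching assumption. The coalgebraic proofs~\cite{KM,WS,Density} go through liftings of functors and the approximation of nonexpansive functions by formulae. In either case one would still have to handle the infinite branching of $\Dist(S)$ and relate the result to $D_b$. In our proof, the identity~\eqref{eq:chi} takes the place of both the recursion and the approximation.

\section{Discussion and Future Work}\label{sec:dis}

The proof shows where each hypothesis is needed. Lemmas~\ref{lem:sound} and~\ref{lem:complete} use only~\eqref{eq:dap} and the existence of successors. Lemma~\ref{lem:compact} uses in addition that each $K_a$ is a nonempty compact set of stochastic matrices. Convexity plays no role, and $\gamma=1$ needs no separate treatment. Theorem~\ref{thm:main} therefore remains true when transitions are defined by~\eqref{eq:matrix} from arbitrary nonempty compact sets of stochastic matrices. This covers, for example, automata in which combined transitions are not allowed.

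It would be interesting to find an equally short argument for automata with continuous state spaces, where the compactness of the set of choices is no longer automatic.

\end{document}
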